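\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\G{\mathcal{G}}
\def\wt{\mathrm{wt}}
\def\out{\mathrm{out}}

\title{Sharper Bounds on the Size of\\ Minimum Temporally Connected Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many temporal edges must be kept in order to preserve reachability in a \emph{temporal graph} on $n$ vertices. We construct simple temporally connected graphs with $n^2/6-O(n^{3/2})$ indispensable edges, which triples the leading constant in the lower bound of Axiotis and Fotakis. Next, we prove that every temporal graph has a subgraph with the same reachability relation and at most $(n^2+n+1)/3$ temporal edges, and that $\lfloor n^2/3\rfloor$ temporal edges are sometimes necessary. This determines the worst-case size of reachability certificates up to a linear term. For temporally connected graphs, we lower the upper bound further to $5n^2/16+n/2$. The best previous upper bound known to us is $\binom n2$. The exact leading constant for connected graphs remains open.
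\end{abstract}

\section{Introduction}

The links of many networks exist only at certain moments: a train leaves, two people meet, two mobile devices come within range. Whatever travels through such a network must use its links in chronological order, and this changes the basic theory of connectivity. In a static graph, a spanning forest records who can reach whom. In a time-dependent graph, a quadratic number of links may be needed for the same purpose. In this work, we study the leading constant of this quadratic growth, in the model of temporal graphs with discrete time labels \cite{KKK02,MMS19}.

\smallskip\noindent{\bf Temporal Graphs and Certificates.}
Each edge of a \emph{temporal graph} carries a set of time labels, and an edge together with one of its labels is a \emph{temporal edge}. The graph is \emph{simple} if every edge has one label. A vertex \emph{reaches} another if they are joined by a path with non-decreasing labels, and the graph is \emph{connected} if every vertex reaches every other. A \emph{certificate} is a set of temporal edges that preserves the reachability relation. We consider the worst-case size of a smallest certificate over three classes of $n$-vertex temporal graphs. It is denoted by $c(n)$ for simple connected graphs, by $c^*(n)$ for all connected graphs, and by $\rho(n)$ for all graphs. Clearly, $c(n)\le c^*(n)\le\rho(n)$.

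\smallskip\noindent{\bf Previous Work and Motivation.}
Kempe, Kleinberg and Kumar \cite{KKK02} noted that $c(n)=\Omega(n\log n)$ and asked for the growth of $c(n)$. Axiotis and Fotakis \cite{AF16} proved that it is quadratic. Their construction gives $c(n)\ge n^2/18-O(n)$. Christiann, Sanlaville and Schoeters \cite{CSS24} used cycles with many labels per edge to show that $c^*(n)\ge n^2/4-O(n)$, and proved an upper bound of $n^2-n-1$ for labelings in which adjacent edges never share a label. They also improve on \cite{AF16} for simple graphs, but we know of no simple construction whose leading constant is as large as $1/6$.

A better upper bound comes from gossip theory. Brouwer, Draisma and Frenk \cite[Corollary~1.5]{BDF15} proved that a sequence of telephone calls among $n$ people has length at most $\binom n2$ if omitting any call changes the final state of knowledge. Such an \emph{irredundant} sequence is a temporal graph with distinct labels that is its own smallest certificate.

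Much recent work concerns special classes. For instance, temporal cliques have certificates of size $O(n\log n)$ \cite{CPS21}, and indeed of size $7n$ \cite{Bal26}. For general graphs, to our knowledge, none of the three leading constants had been determined, or even separated from $1/2$.

\smallskip\noindent{\bf Contribution.}
In Section~\ref{s:lower}, we construct simple connected graphs with distinct labels which show that $c(n)\ge n^2/6-O(n^{3/2})$ (Theorem~\ref{th:lower}).

In Section~\ref{s:upper}, we prove that $\rho(n)\le(n^2+n+1)/3$ and that $c^*(n)\le 5n^2/16+n/2$ for $n\geq 4$ (Theorem~\ref{th:upper}). The bounds hold for every inclusion-minimal certificate, so greedy deletion of redundant temporal edges attains them in polynomial time.

In Section~\ref{s:tight}, we show that $\rho(n)\ge\lfloor n^2/3\rfloor$ (Theorem~\ref{th:tight}). Hence
\[
 \rho(n)=\frac{n^2}{3}+O(n),
\]
and the same formula gives the maximum length of an irredundant sequence of calls. Since $5/16<1/3$, it also follows that connected graphs have substantially smaller certificates, in the worst case, than arbitrary ones.

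We do not determine the leading constant for connected graphs. It now lies between $1/6$ and $5/16$ for $c(n)$, and between $1/4$ and $5/16$ for $c^*(n)$. We expect that $c^*(n)=(1/4+o(1))n^2$, but we have no proof.

\smallskip\noindent{\bf Comparison to Previous Work.}
Our first construction uses the central idea of \cite{AF16}: long edge-disjoint paths are scheduled one after the other, so that each is the only way between its endpoints. There, the paths fill a fixed clique on a third of the vertices, and the other two thirds are auxiliary. Here, the paths move around a ring whose vertices serve in turn as endpoints and as interior vertices, and only $O(\sqrt n)$ vertices are auxiliary. The paths themselves are a variant of Walecki's classical zigzag.

The bound of \cite{BDF15} is proved by means of the orthogonal group. It applies to all sequences in which every call tells somebody something new, and it is sharp for those. Our proof is combinatorial and uses the stronger property that no call can be omitted. The constant $1/3$ was suggested to us by the small cases computed in \cite{BDF15}. We work with a version of the standard time-expanded graph \cite{Ber96,KKK02}, and our use of earliest edges in the connected case is close in spirit to the dismountability technique of \cite{CPS21}. No result from these papers is needed in the proofs.

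\section{The Model and Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $[a,b]$ for the set of integers from $a$ to $b$. A \emph{temporal graph} $\G$ is a finite sequence of undirected graphs $G_t=(V,E_t)$ on a common set of $n$ vertices. A pair $(e,t)$ with $e\in E_t$ is a \emph{temporal edge} with \emph{label} $t$, and $M$ denotes the number of temporal edges.

\smallskip\noindent{\bf Temporal Reachability.}
A \emph{temporal walk} is a walk along temporal edges with non-decreasing labels. We say that $u$ \emph{reaches} $v$ if there is a temporal walk, or equivalently a temporal path, from $u$ to $v$. Every vertex reaches itself. When a source $u$ is fixed, we call a vertex \emph{informed} at a given time if $u$ has reached it by then.

If adjacent edges never share a label, then all temporal paths have strictly increasing labels. Our lower bounds use distinct labels, so all our results also hold for strict paths under this restriction. The restriction is needed for the upper bounds, as $K_n$ with a single label shows \cite{KKK02}.

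\smallskip\noindent{\bf Minimal Graphs.}
A temporal edge is \emph{necessary} if its deletion changes the reachability relation, and $\G$ is \emph{minimal} if all its temporal edges are necessary. Every certificate contains all necessary edges, and repeatedly deleting an unnecessary edge produces a minimal certificate. Therefore $c(n)$, $c^*(n)$ and $\rho(n)$ are the largest numbers of temporal edges in minimal graphs of the respective classes.

\section{A Lower Bound on the Size of Temporal Connectivity Certificates}
\label{s:lower}

In this section, we construct simple connected temporal graphs in which about a third of all vertex pairs are necessary edges.

\begin{theorem}\label{th:lower}
For every $n\ge 42$, there is a simple connected temporal graph on $n$ vertices, with distinct labels, that has at least $n^2/6-O(n^{3/2})$ necessary edges.
\end{theorem}

\begin{proof}
Let $r\ge4$ be the largest integer such that $6r+8g+2\le n$, where $g=\lceil\sqrt r\,\rceil$. Then $r=n/6-O(\sqrt n)$.

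\smallskip\noindent\emph{The Construction.}
The vertex set consists of a \emph{ring} $\mathbb Z_{6r}$, of \emph{collectors} $x^\delta_k$ and \emph{distributors} $y^\delta_k$ for $\delta\in\{1,2\}$ and $k\in[0,2g-1]$, of two \emph{hubs} $z,z'$, and of as many padding vertices as needed. We use two coordinate systems on the ring. For a \emph{side} $\sigma\in\{0,1\}$ and an integer $a$, we let $\langle a\rangle_\sigma=a+3r\sigma \bmod 6r$.

There is one \emph{route} for every pair $(\sigma,i)\in\{0,1\}\times[r-1]$. It has a \emph{start pair} and a \emph{finish pair},
\[
 s_{\sigma,i}=\langle r+2i-1\rangle_\sigma,\quad s'_{\sigma,i}=\langle r+2i\rangle_\sigma,
 \qquad
 f_{\sigma,i}=\langle 2i+1-2r\rangle_\sigma,\quad f'_{\sigma,i}=\langle 2i-2r\rangle_\sigma .
\]
The start pairs are pairwise disjoint, and so are the finish pairs. The route consists of two zigzag paths, given by Lemma~\ref{l:zigzag}. In the coordinates of side $\sigma$,
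\begin{itemize}
\item $p_{\sigma,i}$ goes from $s_{\sigma,i}$ to $\langle i\rangle_\sigma$ within the window $[i,\,r+2i-1]$, and
\item $q_{\sigma,i}$ goes from $\langle i\rangle_\sigma$ to $f_{\sigma,i}$ within the window $[2i+1-2r,\,i]$.
\end{itemize}
Each path misses at most two vertices of its window. Writing $i-1=a_1g+a_2$ with $a_1,a_2\in[0,g-1]$, we give the route two \emph{keys},
\[
 k_1(\sigma,i)=\sigma g+a_1,\qquad k_2(\sigma,i)=(1-\sigma)g+a_2 .
\]

We now list the edges of $\G$ in the order of their labels $1,2,3,\dots$. The phrase ``$u$ calls $v$'' adds the edge $\{u,v\}$ with the next label. In stages 3, 5, 6 and 7, the routes are treated in increasing order of $i$, with ties broken arbitrarily.
\begin{enumerate}
\item The hub $z$ calls every other vertex that is not in a start pair, ending with $y^1_{2g-1}$.
\item The two vertices of each start pair call each other.
\item For each route, $x^1_{k_1(\sigma,i)}$ calls $s_{\sigma,i}$, and $x^2_{k_2(\sigma,i)}$ calls $s'_{\sigma,i}$.
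\item For $\delta=1,2$ and for $k=2g-1,\dots,1$, first $y^\delta_k$ calls $y^\delta_{k-1}$, and then $x^\delta_k$ calls $y^\delta_{k-1}$.
\item For each route, the edges of $p_{\sigma,i}$ appear in order.
\item For each route, the edges of $q_{\sigma,i}$ appear in order.
\item For each route, $y^1_{k_1(\sigma,i)}$ calls $f_{\sigma,i}$, and $y^2_{k_2(\sigma,i)}$ calls $f'_{\sigma,i}$.
\item The two vertices of each finish pair call each other.
\item The hub $z'$ calls $f_{0,1}$, and then every vertex outside the finish pairs other than $z$ and $z'$. Finally, $z$ calls $s_{0,1}$.
\end{enumerate}

\smallskip\noindent\emph{Intuition and Main Claims.}
As $i$ grows, both ends of each window move forward. So, information from $s_{\sigma,i}$ arrives too late for the earlier routes of side $\sigma$, and the later routes stay clear of the two vertices at which the paths of route $(\sigma,i)$ end. The ring therefore offers no alternative to the route. The collectors and distributors supply the missing connections: they carry information from one route to another if the first has a larger key, and never from a route to itself.

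In Section~\ref{a:simple}, we show that $\G$ is simple and that the routes have at least $6(r-1)(r-2)$ edges in total. In Section~\ref{a:conn}, we show that $\G$ is connected. In Section~\ref{a:nec}, we show that $s_{\sigma,i}$ no longer reaches $f_{\sigma,i}$ when any edge of the route $(\sigma,i)$ is deleted. Since $6(r-1)(r-2)=n^2/6-O(n^{3/2})$, these three claims prove the theorem.
\end{proof}

\section{An Upper Bound on the Size of Temporal Certificates}
\label{s:upper}

We now show that no minimal temporal graph has much more than $n^2/3$ temporal edges, and that connectivity forces an even smaller constant. The labels are arbitrary, and an edge may have several of them.

\begin{theorem}\label{th:upper}
Let $\G$ be a minimal temporal graph with $n$ vertices and $M$ temporal edges. Then $M\le(n^2+n+1)/3$. If $\G$ is connected and $n\ge4$, then $M\le 5n^2/16+n/2$.
\end{theorem}

The intuition is as follows. We divide $\G$ into layers, each with at most $n$ temporal edges, and one edge is saved for every member of a family of disjoint paths across the layer. Each layer removed from the beginning of $\G$ yields a path across all later layers. Each layer removed from the end yields a path across all earlier layers. With $d$ layers, numbered from $0$, layer $t$ should thus have at most $n-\max\{t,d-1-t\}$ edges, for a total of about $dn-3d^2/4\le n^2/3$. The difficulty is that the two ways of removing layers may give different decompositions. We overcome it by trying both at every step of an induction and keeping the smaller number of layers.

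\subsection{Meetings and Subnetworks}

A \emph{meeting} is a connected component of some $G_t$ with at least two vertices. By minimality, every meeting is a tree. Its \emph{weight} is its number of edges, which is one less than its number of vertices. We write $\wt(X)$ for the total weight of a set $X$ of meetings, so that all meetings together have weight $M$.

The \emph{meeting graph} $D$ is an acyclic directed multigraph. Its nodes are the meetings, together with a \emph{source} $x^-$ and a \emph{sink} $x^+$ for each vertex $x$. Each vertex $x$ contributes its own directed path from $x^-$ to $x^+$, through the meetings that contain $x$ in chronological order. Thus a meeting with $k$ vertices has $k$ incoming and $k$ outgoing arcs, and $u$ reaches $v$ in $\G$ if and only if $u^-$ reaches $v^+$ in $D$. Reversing time preserves minimality and reverses $D$. So, every definition and statement below has a \emph{mirror image}.

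A \emph{subnetwork} is a graph obtained from $D$ by deleting arcs, in which each source reaches the same sinks as in $D$. A meeting $w$ is \emph{tied} to a sink $v$ in a subnetwork $H$ if $w$ reaches $v$ in every subnetwork $H'\subseteq H$. This is the case if some source reaches $v$ and all its paths to $v$ in $H$ pass through $w$. A tie in $H$ is also a tie in every smaller subnetwork.

\begin{lemma}\label{l:out}
Every meeting $w$ has an outgoing arc $\out(w)$ with the following property. For each other outgoing arc $y$ of $w$, there is a sink that is tied to $w$ in $D$ and is not reachable in $D$ from the head of $y$. In particular, every meeting is tied to some sink.
\end{lemma}

\begin{proof}
Call an outgoing arc of $w$ \emph{blocked} if it has such a sink. It suffices to show that among the outgoing arcs of any two vertices of $w$, at least one is blocked.

Let $e$ be an edge of the tree $w$ that separates the two vertices, and let $(u,v)$ be a pair that is disconnected by deleting this temporal edge. Every path from $u^-$ to $v^+$ in $D$ passes through $w$, entering on one side of $e$ and leaving on the other, since otherwise it would give a temporal walk that avoids $e$. Hence $w$ is tied to $v^+$. Fix such a path, and let $C$ be the side on which it enters. If the outgoing arc of a vertex in $C$ led to $v^+$, we would obtain a path that enters and leaves on the side $C$. So, the outgoing arcs of all vertices in $C$ are blocked, and $C$ contains one of our two vertices.
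\end{proof}

\subsection{Ladders and States}

A \emph{forward ladder} of length $j$ in a subnetwork $H$ is a sequence $(w_1,v_1),\dots,(w_j,v_j)$, where the meeting $w_p$ is tied to the sink $v_p$ in $H$, and $w_q$ does not reach $v_p$ in $H$ for $p<q$. A meeting \emph{avoids} the ladder if it reaches none of $v_1,\dots,v_j$ in $H$. The ladder \emph{lies in} a set of nodes if $w_1,\dots,w_j$ belong to that set. \emph{Backward ladders} are the mirror images, with sources in place of sinks. We use two immediate facts.
\begin{itemize}
\item[(F1)] Ladders and avoidance persist when $H$ is replaced by a smaller subnetwork.
\item[(F2)] A forward ladder gives $j$ node-disjoint paths in $H$, one from each $w_p$ to $v_p$. Indeed, if the paths for $p<q$ shared a node, then $w_q$ would reach $v_p$.
\end{itemize}

A \emph{state} of \emph{type} $(j,i)$ consists of a subnetwork $H$ and a partition of the nodes into a prefix $P$, a middle $X$ and a suffix $S$, such that the following hold.
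\begin{itemize}
\item[(S1)] $P$ contains all sources, $S$ contains all sinks, and no arc of $D$ enters $P$ or leaves $S$.
\item[(S2)] $H$ contains every arc of $D$ with both ends in $X$.
\item[(S3)] $H$ has a forward ladder of length $j$ lying in $P$, and every meeting in $X$ avoids some such ladder.
\item[(S4)] $H$ has a backward ladder of length $i$ lying in $S$, and every meeting in $X$ avoids some such ladder.
\end{itemize}
In the \emph{initial state}, $H=D$, the middle consists of all meetings, and the type is $(0,0)$.

We attach two numbers to a state. Let $\alpha$ be the maximum number of paths in $H$ that begin with an arc entering $S$, end at a sink, and pairwise share no node of $S$. Let $\beta$ be the maximum number of paths in $H$ that begin at a source, end with an arc leaving $P$, and pairwise share no node of $P$. By (F2) and its mirror image,
\begin{equation}\label{eq:base}
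 \alpha\ge j\qquad\text{and}\qquad\beta\ge i .
\end{equation}

\subsection{Removing a Layer}

\begin{lemma}\label{l:peel}
Let $(H,P,X,S)$ be a state of type $(j,i)$ with $X\ne\emptyset$. There are a nonempty set $Y\subseteq X$ and a subnetwork $H'\subseteq H$ such that $(H',P\cup Y,X\setminus Y,S)$ is a state of type $(j+1,i)$, whose numbers $\alpha',\beta'$ satisfy
\[
 \alpha'\le\alpha\qquad\text{and}\qquad \wt(Y)\le n-\max\{j,\beta'\}.
\]
If $\G$ is connected and the given state is the initial one, then also $\beta'\le n/2$.
\end{lemma}

\begin{proof}
By (S1), exactly $n$ arcs of $D$ leave $P$, one for each vertex. We declare them \emph{open}, whether or not they belong to $H$. We then scan the meetings of $X$ in chronological order, maintaining a current subnetwork that is initially $H$. A meeting $w$ is put into $Y$ if all its incoming arcs in $D$ are open. In that case, we test whether deleting all outgoing arcs of $w$ other than $\out(w)$ from the current subnetwork leaves a subnetwork. If it does, we delete them and declare $\out(w)$ open. If it does not, we delete nothing, and no outgoing arc of $w$ becomes open. Let $H'$ be the final subnetwork.

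\smallskip\noindent\emph{The New State.}
The first meeting of $X$ belongs to $Y$. Open arcs have their tails in $P\cup Y$, which gives (S1). Deleted arcs have their tails in $Y$, which gives (S2). Property (S4) follows from (F1). Since $S$ is unchanged and $H'\subseteq H$, we have $\alpha'\le\alpha$.

For (S3), take any $w\in Y$, a ladder from (S3) that $w$ avoids in $H$, and any sink $v$ tied to $w$ in $H'$. Appending $(w,v)$ gives a forward ladder of length $j+1$ in $H'$ that lies in $P\cup Y$. By Lemma~\ref{l:out}, at least one such ladder exists. It remains to choose $w$ and $v$ so that a given meeting $z\in X\setminus Y$ avoids it.

Every meeting in $X\setminus Y$ has an incoming arc that is not open, and the tail of this arc is in $X$. Following such arcs backwards from $z$, we find a meeting $w\in Y$, an outgoing arc $y$ of $w$ that is not open, and a path $\pi$ within $X\setminus Y$ from the head of $y$ to $z$. By (S2), both $y$ and $\pi$ belong to $H$. So, $w$ reaches $z$ in $H$, and $z$ avoids the ladder that $w$ avoids. Since $\pi$ also belongs to $H'$, it suffices to find a sink $v$ that is tied to $w$ in $H'$ and is not reachable in $H'$ from the head of $y$.

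If $y\ne\out(w)$, Lemma~\ref{l:out} provides $v$. If $y=\out(w)$, then the test at $w$ failed. Let $H_w\supseteq H'$ be the subnetwork at the time of the test, and note that it contains $y$. There are a source $u$ and a sink $v$ such that $u$ reaches $v$, and every path from $u$ to $v$ in $H_w$ uses an outgoing arc of $w$ other than $y$. Then $w$ is tied to $v$ in $H_w$. Moreover, the head of $y$ does not reach $v$ in $H_w$, for otherwise we could go from $u$ to $w$ and continue through $y$ to $v$. This proves (S3).

\smallskip\noindent\emph{The Weight of the Layer.}
A meeting of $Y$ with $k$ vertices has $k$ open incoming arcs and at most one open outgoing arc. Hence the open arcs and the meetings of $Y$ form a forest, directed towards its roots, whose leaves are the $n$ arcs leaving $P$. A root is either a meeting of $Y$ with no open outgoing arc, or an open arc whose head is not in $Y$. A single arc may form a whole tree. Each meeting with $k$ vertices merges $k$ trees into one, so the forest has exactly $n-\wt(Y)$ trees.

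In $H'$, a meeting with an open outgoing arc has no other outgoing arc. Thus a path in $H'$ that starts in $P$ and leaves $P\cup Y$ passes through one of the roots. Two paths through the same root share a node of $P\cup Y$, namely the root itself or its tail. So, the number of trees is at least $\beta'$. By (S3), (F1) and (F2), it is also at least $j$. This gives the bound on $\wt(Y)$.

\smallskip\noindent\emph{The Connected Case.}
Let $\G$ be connected and let the state be the initial one. A source has only one outgoing arc, and it reaches all sinks in $H'$. Therefore the first meeting of each vertex reaches all sinks in $H'$. It cannot avoid a forward ladder of length $1$, so by (S3) it belongs to $Y$. Consequently, every tree contains a meeting and has at least two leaves. There are then at most $n/2$ trees, and $\beta'\le n/2$.
\end{proof}

\subsection{The Proof of Theorem~\ref{th:upper}}

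For integers $j,i,d\ge0$, let
\[
 F(j,i,d)=\sum_{t=0}^{d-1}\bigl(n-\max\{j+t,\;i+d-1-t\}\bigr).
\]
Reversing the order of summation and splitting off the first term show, respectively, that
\begin{equation}\label{eq:F}
 F(j,i,d)=F(i,j,d),\qquad F(j,i,d+1)=n-\max\{j,i+d\}+F(j+1,i,d).
\end{equation}

\begin{lemma}\label{l:main}
For every state of type $(j,i)$, there is an integer $d\ge0$ such that
\[
 \alpha\ge j+d,\qquad \beta\ge i+d,\qquad \wt(X)\le F(j,i,d).
\]
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $X$ is empty, then $d=0$ works, by \eqref{eq:base}. Otherwise, we apply Lemma~\ref{l:peel}, and let $d'$ be the integer given by the induction hypothesis for the new state. Then $\alpha\ge\alpha'\ge j+1+d'$ and $\beta'\ge i+d'$. By \eqref{eq:F},
\begin{equation}\label{eq:step}
 \wt(X)=\wt(Y)+\wt(X\setminus Y)\le n-\max\{j,i+d'\}+F(j+1,i,d')=F(j,i,d'+1).
\end{equation}
So, $d_1=d'+1$ satisfies $\alpha\ge j+d_1$ and $\wt(X)\le F(j,i,d_1)$.

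Next, we return to the given state and apply the mirror image of Lemma~\ref{l:peel}, which moves a layer from $X$ into $S$. Since $F$ is symmetric, the same argument gives an integer $d_2$ with $\beta\ge i+d_2$ and $\wt(X)\le F(j,i,d_2)$. Then $d=\min\{d_1,d_2\}$ has all three properties.
\end{proof}

The sum $\sum_{t=0}^{d-1}\max\{t,d-1-t\}$ equals $3k^2-k$ for $d=2k$, and $3k^2+2k$ for $d=2k+1$. In both cases it is at least $(3d^2-2d-1)/4$. Hence
\[
 F(0,0,d)\le\varphi(d),\qquad\text{where }\ \varphi(d)=dn-\frac{3d^2-2d-1}{4}.
\]
The quadratic $\varphi$ increases up to $d=(2n+1)/3$, where it takes its maximum value $(n^2+n+1)/3$. So, Lemma~\ref{l:main}, applied to the initial state, proves the first bound.

Now let $\G$ be connected and $n\ge4$. We apply Lemma~\ref{l:peel} to the initial state and Lemma~\ref{l:main} to the resulting state. This gives an integer $d'\le\beta'\le n/2$, and $M\le F(0,0,d'+1)$ as in \eqref{eq:step}. Since $n/2+1\le(2n+1)/3$, we conclude that
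\[
 M\le\varphi(n/2+1)=\frac{5n^2}{16}+\frac n2 .
\]
This completes the proof of Theorem~\ref{th:upper}. \qed

\section{A Matching Lower Bound for Reachability Certificates}
\label{s:tight}

The first bound of Theorem~\ref{th:upper} is best possible up to its linear term. The graphs that show this may have many labels on an edge.

\begin{theorem}\label{th:tight}
For every $n$, there is a minimal temporal graph on $n$ vertices with $\lfloor n^2/3\rfloor$ temporal edges, all with distinct labels.
\end{theorem}

\begin{proof}
We place a token on each vertex and divide the tokens into three groups $A=\{a_1,\dots,a_p\}$, $B=\{b_1,\dots,b_q\}$ and $C$, whose sizes differ by at most one. An \emph{encounter} of two tokens adds a temporal edge, with the next label, between the vertices that currently hold them. The two tokens then change places.

For $i=1,\dots,p$, the token $a_i$ makes a \emph{run}, in which it encounters all tokens of $C$ and then $b_1,\dots,b_q$, in this order. Afterwards, for $j=1,\dots,q$, the token $b_j$ makes a run in which it encounters all tokens of $C$. Any two tokens from different groups have exactly one encounter, so there are $\lfloor n^2/3\rfloor$ temporal edges.

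Fix a temporal edge $e$, and let $\theta$ be the token whose run created it. Let $u$ and $v$ be the first and the last vertex to hold $\theta$. Then $u$ reaches $v$, by following $\theta$. We now delete $e$, keeping the movement of the tokens unchanged, and call a token informed if its current vertex has been reached from $u$. Initially, only $\theta$ is informed. At any encounter other than $e$, both tokens become informed if one of them is. At $e$, the two tokens exchange their status.

We claim that when the run of $\theta$ begins, all tokens that it is about to encounter are uninformed. For $\theta=a_i$, this holds because $a_i$ has had no encounter yet. Let $\theta=b_j$. By induction on $i$, the token $a_i$ begins its run uninformed and stays so until it encounters $b_j$. Hence the tokens of $C$ and $b_1,\dots,b_{j-1}$ are still uninformed after all runs of $A$. The runs of $b_1,\dots,b_{j-1}$ involve only these tokens, and the claim follows.

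Therefore $\theta$ becomes uninformed at $e$, and it encounters only uninformed tokens in the rest of its run. It has no encounter after that. So, $u$ does not reach $v$, and $e$ is necessary.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AF16} K.~Axiotis and D.~Fotakis. On the size and the approximability of minimum temporally connected subgraphs. In \emph{Proc.\ ICALP}, 2016. arXiv:1602.06411.

\bibitem{Bal26} J.~Balig\'acs. Temporal cliques admit linear spanners. arXiv:2606.05156, 2026.

\bibitem{Ber96} K.~A. Berman. Vulnerability of scheduled networks and a generalization of Menger's theorem. \emph{Networks}, 28, 1996.

\bibitem{BDF15} A.~E. Brouwer, J.~Draisma, and B.~J. Frenk. Lossy gossip and composition of metrics. \emph{Discrete \& Computational Geometry}, 53, 2015. arXiv:1405.5979.

\bibitem{CPS21} A.~Casteigts, J.~G. Peters, and J.~Schoeters. Temporal cliques admit sparse spanners. \emph{Journal of Computer and System Sciences}, 121, 2021. arXiv:1810.00104.

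\bibitem{CSS24} E.~Christiann, E.~Sanlaville, and J.~Schoeters. On inefficiently connecting temporal networks. In \emph{Proc.\ SAND}, LIPIcs 292, article 8, 2024. arXiv:2312.07117.

\bibitem{KKK02} D.~Kempe, J.~Kleinberg, and A.~Kumar. Connectivity and inference problems for temporal networks. \emph{Journal of Computer and System Sciences}, 64, 2002.

\bibitem{MMS19} G.~B. Mertzios, O.~Michail, and P.~G. Spirakis. Temporal network optimization subject to connectivity constraints. \emph{Algorithmica}, 81, 2019. arXiv:1502.04382.

\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{th:lower}: The Remaining Details}

\subsection{A Zigzag Path in a Window}

\begin{lemma}\label{l:zigzag}
Let $a,b$ be integers with $b-a\ge4$. There is a path from $b$ to $a$, with vertices in $[a,b]$, that contains $b-1$ and misses at most two elements of $[a,b]$, and in which every edge $\{x,y\}$ satisfies $|x+y-(a+b)|\le1$ and $|x-y|\ge2$.
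\end{lemma}

\begin{proof}
Let $\mu=(a+b)/2$, $h=(b-a)/2$ and $m=\lfloor h\rfloor-1\ge1$. Put $\xi_l=(-1)^l(h-l)$ for $l\in[0,m]$, and consider
\[
 \mu+\xi_0,\ \mu+\xi_1,\ \dots,\ \mu+\xi_m,\ \mu-\xi_m,\ \dots,\ \mu-\xi_1,\ \mu-\xi_0 .
\]
These are the $2\lfloor h\rfloor\ge b-a-1$ distinct integers $a+l$ and $b-l$ with $l\in[0,m]$. Any two consecutive offsets from $\mu$ have opposite signs, absolute values at least $1$, and sum $0$ or $\pm1$.
\end{proof}

Every window in the construction has $b-a\ge r\ge4$, so the lemma applies.

\subsection{Simplicity and the Number of Route Edges}
\label{a:simple}

We lift the windows to intervals of integers by adding $3r\sigma$ to their coordinates. An edge of a route is then represented by integers $x,y$ with $2\le|x-y|<3r$. Any other such representation of the same ring edge shifts $x$ and $y$ by the same multiple of $6r$. So, the edge determines $x+y$ modulo $12r$.

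The sums of the two ends of the lifted windows are $3i+1-2r+6r\sigma$ for $q_{\sigma,i}$ and $3i-1+r+6r\sigma$ for $p_{\sigma,i}$. They form four progressions with difference $3$, spanning
\[
 [4-2r,\,r-2],\qquad [r+2,\,4r-4],\qquad [4r+4,\,7r-2],\qquad [7r+2,\,10r-4].
\]
Any two of these sums are at distance at least $3$ modulo $12r$. By Lemma~\ref{l:zigzag}, the paths are therefore pairwise edge-disjoint. The two paths of a route have at least $(r+i-3)+(2r-i-3)=3r-6$ edges. Hence the $2(r-1)$ routes have at least $6(r-1)(r-2)$ edges in total.

The remaining edges within the ring come from stages 2 and 8. They join consecutive ring vertices, so they are not route edges. In the coordinates of side $\sigma$, the start pairs of that side are $\{r+2i-1,r+2i\}$, and the finish pairs of the other side are $\{r+2i,r+2i+1\}$. All these pairs are different, and they lie in $[r+1,3r]$, a range that is disjoint for the two sides.

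Stage 3 joins each start vertex to one collector, stage 7 joins each finish vertex to one distributor, and stage 4 forms two trees on the collectors and distributors. Stages 1 and 9 contain all edges at the hubs. Here, $\{z,z'\}$ occurs only in stage 1, and $\{z,s_{0,1}\}$ only in stage 9. Thus $\G$ is simple.

\subsection{Connectivity of $\G$}
\label{a:conn}

We first show that every vertex $u$ reaches some vertex of the finish pair of every route $(\tau,j)$ by the end of stage 7.

\begin{description}
\item[$u$ is not in a start pair:] It reaches $y^1_{2g-1}$ in stage 1, every $y^1_k$ in stage 4, and $f_{\tau,j}$ in stage 7.

\item[$u$ is in the start pair of $(\sigma,i)$, and $\sigma\ne\tau$ or $i>j$:] By the definition of the keys, $k_\delta(\sigma,i)>k_\delta(\tau,j)$ for some $\delta$. After stage 2, both start vertices are informed. So, $u$ reaches $x^\delta_{k_\delta(\sigma,i)}$ in stage 3, $y^\delta_{k_\delta(\tau,j)}$ in stage 4, and the finish pair in stage 7.

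\item[$u$ is in the start pair of $(\tau,j)$:] It follows the route itself.

\item[$u$ is in the start pair of $(\tau,i)$, and $i<j$:] After $p_{\tau,i}$, the vertices with coordinates $r+2i-2$, $r+2i-1$ and $r+2i$ on side $\tau$ are informed. All three lie in the window of $p_{\tau,j}$, so at least one of them lies on $p_{\tau,j}$. From there, $u$ follows the route $(\tau,j)$ to $f_{\tau,j}$.
\end{description}

After stage 8, every vertex has reached all finish vertices, and in particular $f_{0,1}$. In stage 9, it reaches $z'$, and then all remaining vertices except $z$. These include $s_{0,1}$, which is not a finish vertex. The last call reaches $z$.

\subsection{Every Route Edge is Necessary}
\label{a:nec}

Fix a route $(\sigma,i)$ with keys $k_1,k_2$, and delete one of its edges, say $e$. We follow the information from the source $s_{\sigma,i}$, using the coordinates of side $\sigma$ throughout.

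\begin{description}
\item[Stages 1--3:] Stage 1 does not involve the source. After stage 3, the informed vertices are the start pair of $(\sigma,i)$, the collectors $x^1_{k_1}$ and $x^2_{k_2}$, and some start vertices of routes $(\sigma,j)$ with $j>i$. This is because each key determines the side, and each start vertex calls only one collector. Hence all informed ring vertices lie in $[r+2i-1,3r]$.

\item[Stage 4:] The distributor $y^\delta_k$ becomes informed only if $k<k_\delta$. In particular, $y^1_{k_1}$ and $y^2_{k_2}$ remain uninformed.

\item[Stage 5:] The paths of the other side lie in $[3r+1,6r]$, and the paths $p_{\sigma,j}$ with $j<i$ lie in $[1,r+2i-3]$. They contain no informed vertex. When $p_{\sigma,i}$ begins, its only informed vertex is its first one. The paths $p_{\sigma,j}$ with $j>i$ lie in $[i+1,3r]$. So, after this stage, all informed ring vertices lie in $[i,3r]$, and the vertex $i$ is informed only if $e$ is not on $p_{\sigma,i}$.

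\item[Stage 6:] The paths of side $\sigma$ lie in $[1-2r,r]$, and those of the other side lie in the complementary range $[r+1,4r]$. The paths $q_{\sigma,j}$ with $j<i$ lie in $[1-2r,i-1]$ and contain no informed vertex. When $q_{\sigma,i}$ begins, only its first vertex can be informed, and then only if $e$ lies on $q_{\sigma,i}$. In either case, its last vertex $f_{\sigma,i}$ remains uninformed. The paths $q_{\sigma,j}$ with $j>i$ lie in $[2i+3-2r,r]$. So, no vertex in $[1-2r,2i+1-2r]$ is informed after this stage. This range contains the finish pairs of all routes $(\sigma,j)$ with $j\le i$.

\item[Stage 7:] The distributors $y^1_{k_1}$ and $y^2_{k_2}$ call only finish vertices of routes $(\sigma,j)$, in increasing order of $j$, and each finish vertex takes part in only one call. Hence their calls with $j\le i$ join uninformed vertices, and both $f_{\sigma,i}$ and $f'_{\sigma,i}$ remain uninformed.

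\item[Stages 8--9:] In stage 8, these two vertices call only each other. In stage 9, only the first call involves a finish vertex. At that time $z'$ is uninformed, since its only earlier call was in stage 1.
\end{description}

Thus $s_{\sigma,i}$ does not reach $f_{\sigma,i}$ without $e$. Since $\G$ is connected, $e$ is necessary. \qed

\end{document}
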